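\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{bdthm}{Boundary Theorem}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}
\renewcommand\P{\mathbb P}
\newcommand\Q{\mathbb Q}
\newcommand\ah{\widehat{\alpha}}
\newcommand\wT{\widetilde T}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Planar point configurations with Waldschmidt constant\\ at most three}
\author{Claude}
\date{Autonomous unpublished manuscript}
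\maketitle

\begin{abstract}
We classify all finite sets of points in the projective plane with Waldschmidt constant less than $3$. This solves a problem of Dumnicki, Szemberg and Tutaj-Gasi\'nska; the classification was previously known below $5/2$. We also characterize the sets whose constant equals $3$. As an application we show that the constants not exceeding $3$ accumulate only at $2$ and $3$.

\medskip\noindent\textbf{Mathematics Subject Classification}\enspace 14C20 $\cdot$ 14J26 $\cdot$ 14N20 $\cdot$ 13A15
\end{abstract}

\section{Introduction}

Let $Z\subset\P^2$ be a finite set with radical ideal $I$. We write $\alpha(mZ)$ for the initial degree of the symbolic power $I^{(m)}$, that is, the least degree of a curve with multiplicity at least $m$ at every point of $Z$. The \emph{Waldschmidt constant} of $Z$ is
$$\ah(Z)=\lim_{m\to\infty}\frac{\alpha(mZ)}{m}=\inf_{m\geq1}\frac{\alpha(mZ)}{m}.$$

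Dumnicki, Szemberg and Tutaj-Gasi\'nska \cite{DST} proved that a set with $\ah(Z)<9/4$ lies on a conic or is a $4$-star. Their paper ends with the problem of extending this classification to all sets with $\ah(Z)<3$. Mosakhani and Haghighi \cite{MH} described the sets with $\ah(Z)=2$. Farnik, Gwo\'zdziewicz, Hejmej, Lampa-Baczy\'nska, Malara and Szpond \cite{FGH} reached $\ah(Z)<5/2$, using Harbourne's tables for at most eight points. Further special families were treated in \cite{CFGS} and \cite{HLL}.

The inequality $\ah(Z)<3$ says that the blow up of $Z$ has big anticanonical class. In this language, Testa, V\'arilly-Alvarado and Velasco \cite{TVV} studied the sets lying on a cubic, and case a) below is essentially their Theorem~4.3. They also noted that the $5$-star, which lies on no cubic, has big anticanonical class. Our main result determines all the sets which lie on no cubic, and so completes the classification.

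Plane curves may be reducible or non-reduced unless stated otherwise. We call a curve \emph{degenerate} if it is reducible or non-reduced. The other terms are explained in Definitions \ref{def:star} and \ref{def:halphen}.

\begin{mainthm}
A finite set $Z\subset\P^2$ satisfies $\ah(Z)<3$ if and only if one of the following holds.
\begin{itemize}
\item[a)] $Z$ lies on a reduced cubic, with components $C_i$ of degrees $d_i$, and
$$\sum_i\frac{d_i^2}{n_i}>1.$$
Here $n_i$ is the number of points of $Z\cap C_i$ at which the cubic is smooth, and a term with $n_i=0$ is read as $\infty$.
\item[b)] $Z\subset\Sing(T)\cup A$, where $T$ is a reduced quintic and $A$ is a set of at most two smooth points of $T$. If $|A|=2$, the line through $A$ meets $\Sing(T)$.
\item[c)] $Z\subset\Sing(T)\cup A$, where $T$ is a reduced quartic and $A$ is a set of at most five smooth points of $T$. If $|A|=5$, some conic through $A$ is degenerate or meets $\Sing(T)$.
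\item[d)] $Z=\Sing(T)\cup A\cup\{O\}$, where $T$ is a triangle, $A$ consists of two smooth points of $T$ on each side, and $O\notin T$. Moreover, some cubic through $A$ which is singular at $O$ is degenerate or meets $\Sing(T)$.
\end{itemize}
\end{mainthm}

The same method also handles the end point of the range.

\begin{bdthm}
A finite set $Z\subset\P^2$ satisfies $\ah(Z)\leq3$ if and only if one of the following holds.
\begin{itemize}
\item[a)] Some curve of degree $6$ is singular at all points of $Z$.
\item[b)] Some curve of degree $9$ has multiplicity at least $3$ at all points of $Z$.
\item[c)] $Z$ consists of the nine base points of a Halphen pencil of index $m\in\{4,5,6,7,10,11\}$ and of at most three further points, at which one fixed member of the pencil has multiplicity at least $m$.
\item[d)] $Z$ is a centred $5$-star.
\end{itemize}
\end{bdthm}

We draw two consequences. The first is the analogue for cubics of the alternative ``conic or $4$-star'' of \cite{DST}.

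\begin{corA}
Let $Z\subset\P^2$ be a finite set which lies on no cubic.
\begin{itemize}
\item[a)] If $\ah(Z)<3$, then $\alpha(2Z)\leq6$ and $|Z|\leq12$. The sets of this kind with $12$ points are exactly the $5$-stars with two further points which lie on the lines of the star and are collinear with a point of the star.
\item[b)] If $\ah(Z)\leq3$ and $Z$ is not the union of a $4$-star and a collinear set, then $|Z|\leq15$. Equality holds exactly for $6$-stars.
\end{itemize}
\end{corA}

\begin{corB}
The Waldschmidt constants of planar point configurations which lie in $[1,3]$ are rational, and their accumulation points are exactly $2$ and $3$. For every $c<3$ only finitely many of them lie in $[2,c]$.
\end{corB}

In place of the Bezout decomposition of \cite{DST} we use the Zariski decomposition of the anticanonical class, together with Sakai's idea of contracting redundant curves \cite{Sak}. The main observation is that any two plane curves meet, so two curves in different connected components of the negative part have coefficients of sum at most $1$. Combined with Riemann--Roch, this leaves very few possibilities. The proofs use no tables and no computer calculations.

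The ground field is algebraically closed of characteristic $0$.

\section{Preliminaries and auxiliary results}

\begin{definition}[Stars]\label{def:star}
A \emph{$d$-star} is the set of intersection points of $d$ lines, no three of which are concurrent. A \emph{centred $5$-star} is a $5$-star together with a point $O$ off its lines, such that the ten points of the star lie in pairs on five lines through $O$.
\end{definition}

The regular pentagram with its centre is a centred $5$-star.

\begin{definition}[Halphen pencil]\label{def:halphen}
A \emph{Halphen pencil of index $m$} is a pencil of curves of degree $3m$ with multiplicity $m$ at nine distinct points, which defines an elliptic fibration on the blow up of these points.
\end{definition}

We need the following part of \cite[Main Theorem and Proposition 3.3]{DST}.

\begin{theorem}\label{thm:DST}
If $\ah(W)\leq2$, then $W$ lies on a conic or is a $4$-star. If $\ah(W)<2$ and $W$ is not collinear, then $W$ consists of $r\geq2$ points on a line and one point off it, and $\ah(W)=2-1/r$.
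\end{theorem}

Let $X$ be the blow up of $\P^2$ at $Z$. We denote by $H$ the pull-back of a line and by $E_p$ the exceptional curve over $p\in Z$. The class $cH-\sum E_p$ is pseudoeffective exactly when $c\geq\ah(Z)$, and big exactly when $c>\ah(Z)$. (We put $\ah(\emptyset)=0$.) For $c=3$ this class is $-K_X$.

The next criterion is standard, see \cite[Lemma 4.1]{TVV}.

\begin{lemma}\label{lem:big}
An effective divisor $D$ on $X$ is big if and only if some rational combination of its components has positive square.
\end{lemma}
\begin{proof}
If $D$ is big, take the positive part of its Zariski decomposition. Conversely, let $B$ be such a combination. After a change of sign, $B$ is big by Riemann--Roch. Since $mD-B$ is effective for large $m$, the divisor $D$ is big.
\end{proof}

\begin{lemma}\label{lem:one}
Let $C$ be an irreducible plane curve with strict transform $\widetilde C\subset X$. If $-K_X-\widetilde C$ is pseudoeffective, then either $Z$ lies on a cubic, or $C$ is a line and $Z\setminus C$ is a $4$-star. In both cases $\alpha(2Z)\leq6$. If $-K_X-\widetilde C$ is big, then $Z$ lies on a cubic.
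\end{lemma}
\begin{proof}
Let $W=Z\setminus C$. Pushing forward to the blow up of $W$ gives $\ah(W)\leq3-\deg C$, with strict inequality in the big case. Now apply Theorem \ref{thm:DST}. If $W$ is a $4$-star, its four lines together with $2C$ form a sextic singular along $Z$.
\end{proof}

\subsection{The reduced model}\label{sec:model}

In this subsection we assume that we are in one of two situations:
\begin{itemize}
\item[(I)] $\ah(Z)<3$ and $\alpha(Z)>3$;
\item[(II)] $\ah(Z)=3$, $\alpha(2Z)>6$ and $\alpha(3Z)>9$.
\end{itemize}
In both of them $|-K_X|=\emptyset$. Let $-K_X=P+N$ be the Zariski decomposition. Then $P^2>0$ in (I) and $P^2=0$ in (II). By Lemma \ref{lem:one}, every component of $N$ which is not one of the $E_p$ has coefficient less than $1$.

We will use the minimality of the negative part: if a class is numerically the sum of a nef $\Q$-divisor and an effective $\Q$-divisor $N'$, then $N'$ contains the negative part of that class.

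Let $\sigma\colon X\to Y$ be a birational morphism onto a smooth surface which contracts only curves orthogonal to $P$. Put $P_Y=\sigma_*P$ and $N_Y=\sigma_*N$. Then $P=\sigma^*P_Y$, so $P_Y$ is nef and orthogonal to the components of $N_Y$. Moreover
\begin{equation}\label{eq:crepant}
N=\sigma^*N_Y-K_{X/Y}.
\end{equation}
Thus $\sigma$ is a sequence of blow ups of points at which the current image of $N$ has some multiplicity $\nu\geq1$, and the new exceptional curve receives the coefficient $\nu-1$.

\begin{definition}[Reduced model]
We call such a morphism $\sigma$ \emph{admissible} if every contracted curve is a component of $N$ or one of the $E_p$, and the components of $N_Y$ have a negative definite intersection matrix. A \emph{reduced model} is the target $Y$ of an admissible morphism with the least possible Picard number.
\end{definition}

The identity is admissible, so a reduced model exists. We fix one and write $K=K_Y$. Then $-K=P_Y+N_Y$ is the Zariski decomposition.

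\begin{lemma}\label{lem:model}
The reduced model has the following properties.
\begin{itemize}
\item[a)] $|-K|=\emptyset$. In (II) also $|-2K|=|-3K|=\emptyset$.
\item[b)] If $G\geq0$ is supported on $N_Y$, then $h^0(jK+G)=0$ for $j=1,2,3$.
\item[c)] The support of $N_Y$ is a disjoint union of trees of smooth rational curves with normal crossings. Each component $C$ has $C^2\leq-2$, comes from a plane curve, and has coefficient $a(C)<1$ in $N_Y$.
\item[d)] In (I), every $E_p$ with $P\cdot E_p=0$ is contracted by $\sigma$.
\end{itemize}
\end{lemma}
\begin{proof}
a) If $B\in|-jK|$, then $B\geq jN_Y$. By \eqref{eq:crepant}, the divisor $\sigma^*B-jK_{X/Y}$ is effective, so $|-jK_X|\neq\emptyset$.

b) Let $B\in|jK+G|$. Then $G\equiv jP_Y+(B+jN_Y)$. The divisor $G$ is its own negative part, so $B+jN_Y\geq G$. It follows that $P_Y\equiv0$ and $jN_Y=G-B$. The first relation is impossible in (I). In (II) the two relations give $jN_Y\in|-jK|$, contrary to a).

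c) Since $Y$ is rational, $h^1(\mathcal O_G)=h^0(K+G)=0$ for all $G>0$ supported on $N_Y$. Hence every connected reduced subcurve has arithmetic genus $0$, which is the first claim. Contracting a $(-1)$-curve in $N_Y$ would preserve admissibility, so $C^2\leq-2$. In particular $C$ is not the image of any $E_p$.

d) Otherwise $\sigma(E_p)$ is a curve orthogonal to $P_Y$, so it has negative square by the Hodge Index Theorem. Then $\sigma$ is an isomorphism near $E_p$, and we can contract $\sigma(E_p)$. By the Hodge Index Theorem again, the result is admissible. This contradicts minimality.
\end{proof}

Put $u=-K^2$. As $h^0(-K)=h^2(-K)=0$, Riemann--Roch gives $u\geq1$. We have
\begin{equation}\label{eq:volume}
K\cdot N_Y=u+P^2,
\end{equation}
so $N_Y\neq0$. Let $G_0,\dots,G_k$ be the connected components of its support, taken with reduced structure.

Call a component $C$ of $N_Y$ \emph{heavy} if $K\cdot C>0$, that is, $C^2\leq-3$. For a component with $C^2=-n$, the equation $(K+N_Y)\cdot C=0$ reads
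\begin{equation}\label{eq:local}
n\,a(C)=n-2+\sum a(C'),
\end{equation}
where $C'$ runs over the other components meeting $C$. By negative definiteness each $G_i$ contains a heavy curve. Let $a_i$ be the largest coefficient of a heavy curve in $G_i$, and number the $G_i$ so that $a_0$ is the largest of these. We note three consequences of \eqref{eq:local}.
\begin{itemize}
\item[(P1)] A heavy curve has coefficient at least $1/3$.
\item[(P2)] Along a chain whose inner members are $(-2)$-curves, the coefficients form a concave sequence. Their minimum is therefore attained at an end.
\item[(P3)] If $K\cdot G_i\geq2$, then $a_i\geq1/2$.
\end{itemize}
Indeed, (P3) is clear if $G_i$ contains a curve with $n\geq4$. Otherwise $G_i$ contains two $(-3)$-curves joined by a possibly empty chain of $(-2)$-curves. By (P2), the smaller of their coefficients satisfies $3a\geq1+a$.

\begin{lemma}[Two connected components]\label{lem:pair}
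Let $C\subset G_i$ and $C'\subset G_j$ be components, with $i\neq j$. Then some $E_p$ meets the strict transforms of both curves and is not a component of $N$. We have
$$a(C)+a(C')\leq1,$$
and the inequality is strict in (I).

Suppose that equality holds and that $C$ and $C'$ are heavy. Then $\sigma(E_p)$ is a $(-1)$-curve orthogonal to $P_Y$. It meets each of $C$ and $C'$ once, transversally, and meets no other component of $N_Y$. Moreover $K\cdot G_i=K\cdot G_j=1$.
\end{lemma}
\begin{proof}
The two plane curves meet, but their strict transforms on $X$ are disjoint. So they have a common point $p\in Z$. As $C\cap C'=\emptyset$, the curve $E_p$ is not contracted. Its image has square at least $-1$, so $E_p$ is not a component of $N$. Therefore
$$0\leq P\cdot E_p=1-N\cdot E_p\leq1-a(C)-a(C').$$
In (I) the first inequality is strict by Lemma \ref{lem:model}\,d).

If $a(C)+a(C')=1$, then $P\cdot E_p=0$. Also, $E_p$ has intersection number $1$ with the two strict transforms and misses all other components of $N$. Hence it misses all contracted curves, and $\sigma(E_p)$ is as stated.

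Contract $\sigma(E_p)$ to obtain a surface $Y'$. Then $G_i$ and $G_j$ merge into one connected curve $G'$, with $K_{Y'}\cdot G'=K\cdot G_i+K\cdot G_j-2$. Since $C$ and $C'$ are heavy, every component $\Gamma$ of $G'$ satisfies $N_{Y'}\cdot\Gamma=-K_{Y'}\cdot\Gamma\leq0$. If one of these inequalities were strict, $G'$ would be negative definite by Zariski's Lemma, and $X\to Y'$ would be admissible. So $K_{Y'}\cdot G'=0$.
\end{proof}

If $K\cdot G_i\geq2$ for some $i\geq1$, then $a_0\geq a_i\geq1/2$ by (P3), which contradicts Lemma \ref{lem:pair}. Thus for $i\geq1$ the tree $G_i$ consists of one $(-3)$-curve $C_i$ and some $(-2)$-curves. We put
$$\kappa=K\cdot G_0\geq1\qquad\text{and}\qquad w=u-\kappa .$$

\begin{proposition}\label{prop:num}
The numbers $k$, $\kappa$ and $w$ satisfy the following.
\begin{itemize}
\item[a)] We have $w\geq0$. In (II) also $k-\kappa\leq3w$.
\item[b)] We have $k\geq\kappa$. If $k=\kappa$, then $a_0+a_1=1$ and we are in (II).
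\item[c)] We have $k-\kappa\geq4w-1$. If equality holds, then $P\equiv0$, and each $G_i$ consists of a $(-3)$-curve and of $(-2)$-curves meeting it. Moreover, the plane image of $N$ then consists of lines, none of which is contracted by $\sigma$.
\end{itemize}
\end{proposition}
\begin{proof}
a) Let $G=G_0+\dots+G_k$. Then $K\cdot G=\kappa+k$ and $G^2+K\cdot G=-2(k+1)$. Riemann--Roch gives
\begin{align*}
\chi(-K-G)&=1-u+K\cdot G-(k+1)=-w,\\
\chi(-2K-G)&=1-3u+2K\cdot G-(k+1)=k-\kappa-3w.
\end{align*}
By Lemma \ref{lem:model} and Serre duality, $h^0$ and $h^2$ vanish for the first divisor, and in (II) also for the second.

b) We have $K\cdot N_Y\leq a_0\kappa+a_1+\dots+a_k$. By \eqref{eq:volume} and Lemma \ref{lem:pair},
$$0\leq P^2+w\leq a_1+\dots+a_k-(1-a_0)\kappa\leq(1-a_0)(k-\kappa).$$
The claim follows, because $a_0<1$.

c) Since $k\geq1$, Lemma \ref{lem:pair} and (P1) give $a(C)\leq2/3$ for all $C$. They also give $a_0<2/3$ if $\kappa\geq2$. Define
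$$f(C)=(3-4a(C))\,K\cdot C+a(C)>0.$$
We claim that the sum of $f$ over the components of each $G_i$ is at least $2$. A heavy curve has $f(C)\geq3-3a(C)\geq1$, which settles the case of two or more heavy curves. Suppose there is only one, with square $-n$ and coefficient $a$. By \eqref{eq:local}, this curve and its neighbours contribute
$$(3-4a)(n-2)+a+(na-n+2)=2+(n-3)(2-3a)\geq2.$$
This proves the claim. It also shows that the sum equals $2$ only if $G_i$ consists of a $(-3)$-curve and of $(-2)$-curves meeting it.

Let $\Sigma$ be the sum of all coefficients of $N_Y$. By Lemma \ref{lem:model}\,c) we have $\Sigma\leq N\cdot H=3-P\cdot H\leq3$. Summing $f$ over all components, we get
$$2(k+1)\leq3(\kappa+k)-4(u+P^2)+\Sigma\leq3(\kappa+k)-4u+3,$$
which is the asserted inequality. In the case of equality, $\Sigma=N\cdot H$, which gives the statement about lines. Also $P\cdot H=0$, so $P\equiv0$ by the Hodge Index Theorem.
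\end{proof}

\section{Configurations of points with $\ah(Z)<3$}

This section contains the proof of the Main Theorem. We begin with the sets on a cubic. Such a set always lies on a reduced cubic. We include the short argument, adapted from \cite[Theorem 4.3]{TVV}, because we also need the case of an irreducible cubic whose singular point belongs to $Z$.

\begin{proposition}[Points on a cubic]\label{prop:cubic}
Let $Z$ lie on a reduced cubic $C$, and let $\theta=\sum d_i^2/n_i$ as in the Main Theorem. Then $\ah(Z)<3$ if and only if $\theta>1$.
\end{proposition}
\begin{proof}
Let $B_i$ be the sum of the $E_p$ over the $n_i$ points of $Z\cap C_i$ at which $C$ is smooth. The components of the anticanonical divisor defined by $C$ span the same space as the classes $\Gamma_i=d_iH-B_i$ together with the $E_p$ for $p\in Z\cap\Sing(C)$. We apply Lemma \ref{lem:big}.

If some $n_i=0$, then $\Gamma_i^2>0$. Otherwise put $B=\sum(d_i/n_i)B_i$, so that $B^2=-\theta$. If $\theta>1$, then $\sum(d_i/n_i)\Gamma_i=\theta H-B$ has square $\theta^2-\theta>0$. If $\theta\leq1$, then the non-zero class $H-B$ has non-negative square and is orthogonal to the above space. By the Hodge Index Theorem that space is negative semidefinite.
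\end{proof}

\begin{proposition}[Points on no cubic]\label{prop:nec}
If $\ah(Z)<3$ and $Z$ lies on no cubic, then $Z$ is as in b), c) or d) of the Main Theorem.
\end{proposition}
\begin{proof}
We are in situation (I) of Section \ref{sec:model}, and we keep its notation. By Proposition \ref{prop:num}\,b) we have $k\geq\kappa+1\geq2$.

\medskip
\textbf{Step 1. The morphism $\sigma$.}
By Lemma \ref{lem:pair}, all coefficients of $N_Y$ are less than $2/3$, and $a_i<1/2$ for $i\geq1$. For such $i$, the coefficients of the neighbours of $C_i$ add up to $3a_i-1<a_i$. Applying \eqref{eq:local} repeatedly, we see that the coefficients in $G_i$ decrease as we move away from $C_i$. So they are all less than $1/2$.

Consequently, a point where $N_Y$ has multiplicity at least $1$ is a node of $G_0$, and both branches there have coefficient greater than $1/3$. The exceptional curve over such a point receives a coefficient less than $1/3$, so none of its points can be blown up again. Hence $\sigma$ is the blow up of $e\geq0$ distinct nodes of $G_0$, and
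$$|Z|=9+u+e.$$

\textbf{Step 2. The curve $T$.}
Let $M$ be the smallest connected subcurve of $G_0$ containing all heavy curves of $G_0$ and both branches at each of the $e$ nodes. By (P1) and (P2), all components of $M$ have coefficient at least $1/3$.

Let $\wT\subset X$ be the strict transform of $M+C_1+\dots+C_k$, and let $T$ be its plane image. Then $N\geq\frac13\wT$, and $T$ is a reduced curve of degree $t\geq k+1\geq3$. The curve $M+C_1+\dots+C_k$ is a disjoint union of $k+1$ trees, so
\begin{equation}\label{eq:T}
K_X\cdot\wT=\kappa+k+2e,\qquad \wT^2=-\kappa-3k-2-4e.
\end{equation}

We claim that $m_p=\mult_pT=\wT\cdot E_p$ is at most $2$ for every $p\in Z$. If $P\cdot E_p>0$, then $E_p$ is not a component of $N$, and $m_p/3\leq N\cdot E_p<1$. If $P\cdot E_p=0$, then $E_p$ lies over one of the $e$ nodes by Lemma \ref{lem:model}\,d), and $m_p=2$.

\medskip
\textbf{Step 3. Counting points.}
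Let $s_j$ be the number of points $p\in Z$ with $m_p=j$. By \eqref{eq:T},
$$s_1+2s_2=3t+\kappa+k+2e,\qquad s_1+4s_2=t^2+\kappa+3k+2+4e.$$
Together with $s_0+s_1+s_2=9+u+e$, this gives
$$s_1=t(6-t)-2-(k-\kappa),\qquad s_0=\frac{(t-4)(t-5)}2+w.$$
Since $s_1\geq0$, we have $t\leq5$ and hence $k\leq4$. As $P\not\equiv0$, Proposition \ref{prop:num}\,c) gives $4w\leq k-\kappa\leq3$. Thus $w=0$.

Let $A$ be the set of points of $Z$ with $m_p=1$. There are three cases.
\begin{itemize}
\item If $t=5$, then $Z\subset\Sing(T)\cup A$ and $|A|\leq2$.
\item If $t=4$, then $Z\subset\Sing(T)\cup A$ and $|A|\leq5$.
\item If $t=3$, then $k=2$, $\kappa=1$ and $e=0$. So $T$ consists of three lines whose strict transforms are disjoint $(-3)$-curves. They are not concurrent, because $m_p\leq2$. Hence $Z$ consists of the three vertices, two more points on each side, and one point $O\notin T$.
\end{itemize}

\textbf{Step 4. The residual curve.}
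It remains to prove the additional condition when $(t,|A|)$ is $(5,2)$, $(4,5)$ or $(3,6)$. Consider the class
\begin{equation}\label{eq:U}
U=-2K_X-\wT=(6-t)H-\sum_{q\in A}E_q-2E_O,
\end{equation}
where the last term is present only for $t=3$. In all three cases
\begin{equation}\label{eq:Unum}
U^2=K_X\cdot U=-1,\qquad U\cdot\wT=3.
\end{equation}
By counting conditions, there is a curve of degree $6-t$ through $A$, singular at $O$ if $t=3$. Suppose that it is not degenerate and misses $\Sing(T)$. Then its strict transform is an irreducible curve of class $U$. Since $P\cdot U=2P^2>0$, it is not a component of $N$. But then
$$P\cdot U=1-N\cdot U\leq1-\tfrac13\wT\cdot U=0,$$
a contradiction.
\end{proof}

\begin{proposition}[The converse]\label{prop:suff}
Every set $Z$ as in b), c) or d) of the Main Theorem has $\ah(Z)<3$ and $\alpha(2Z)\leq6$.
\end{proposition}
\begin{proof}
Adding points does not decrease either invariant. So we may assume that $Z$ contains $\Sing(T)\cup A$, that $|A|\geq1$ in b), and that $|A|\geq4$ in c). Let $t=\deg T$. The class
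$$\wT=tH-2\sum_{p\in\Sing(T)}E_p-\sum_{q\in A}E_q$$
and the class $U$ given by \eqref{eq:U} are both effective, and their sum is $-2K_X$. Thus $\alpha(2Z)\leq6$. We prove that this sum is big by means of Lemma \ref{lem:big}.

If $(t,|A|)$ is $(5,1)$ or $(4,4)$, then $U^2=0$ and $U\cdot\wT=4$. So $(\wT+mU)^2>0$ for large $m$, and we are done.

In the remaining cases \eqref{eq:Unum} holds. We choose a class $F$ such that $F$ and $U-F$ are effective and
$$F^2=K_X\cdot F=-1,\qquad F\cdot U=0,\qquad\text{hence}\quad F\cdot\wT=2.$$
The choice depends on the curve of degree $6-t$ given in the hypothesis.
\begin{itemize}
\item If it passes through $p\in\Sing(T)$, take $F=E_p$.
\item If it is a degenerate conic, then three points of $A$ are collinear. Take $F=H-E_q-E_{q'}$, where $q,q'$ are the other two.
\item If it is a degenerate cubic, it is the sum of a line and a conic, both through $O$. If the line contains two points of $A$, take $F=2H-E_O-\sum E_q$, summing over the other four. Otherwise the conic contains five points of $A$, and we take $F=H-E_O-E_q$, where $q$ is the sixth.
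\end{itemize}
We now apply Lemma \ref{lem:big} to the divisor $\wT+F+(U-F)$.

\medskip
\textbf{Case 1. $|Z|\leq10$.}
We have $\wT^2=(2K_X+U)^2=4K_X^2-5$ and $K_X^2\geq-1$. Hence
$$(\wT+3U+F)^2=4K_X^2+7>0.$$

\textbf{Case 2. $|Z|\geq11$.}
Here $T$ is a quartic with at least six singular points or a quintic with at least nine. The $\delta$-invariants of a reduced curve of degree $t$ with $c$ components add up to at most $\binom{t-1}2+c-1$. It follows that $T$ is nodal and consists of four lines, of five lines, or of three lines and a conic.

So $\wT$ is a disjoint union of smooth rational curves $T_i$. The numbers $c_i=U\cdot T_i=4+T_i^2$ add up to $3$. Write $\wT=T'+T''$, where $T'$ is the sum of the $T_i$ with $c_i>0$, and put $B=3U+T'$. Then
$$B^2=-9+\sum_{c_i>0}(7c_i-4)\geq-9+3\sum_{c_i>0}c_i\geq0.$$
We are done unless $B^2=0$. In that case $T'$ has exactly three components, all components of $T''$ have $c_i=0$, and $T''$ has degree at most $t-3$.

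We claim that $T''\cdot F\leq1$. For $t=4$ this is clear, as $T''$ is the strict transform of a line. For $t=5$ we have $F=E_p$, and the claim can fail only if $T''$ consists of two lines through $p$. Since $c_i=0$, each of these lines would contain one point of $A$. Then $p$ would not be collinear with $A$, contrary to its choice.

Therefore $B\cdot F=2-T''\cdot F>0$, and $(mB+F)^2>0$ for large $m$.
\end{proof}

Propositions \ref{prop:cubic}, \ref{prop:nec} and \ref{prop:suff} together prove the Main Theorem.

\begin{example}
Each of the families b), c) and d) contains sets lying on no cubic. In b) take a $5$-star. In c) take a $4$-star with one more point on each line. A set in d) never lies on a cubic, since that cubic would contain the three sides and miss $O$.

One set of type d) is the triangular grid $\{(i:j:l): i,j,l\in\mathbb Z_{\geq0},\ i+j+l=3\}$. Indeed, $O=(1:1:1)$ is collinear with $(1:2:0)$ and $(1:0:2)$. For general $A$ and $O$ the condition in d) fails, and $\ah(Z)=3$ by \cite[Section 4]{DST}.
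\end{example}

\section{Configurations of points with $\ah(Z)=3$}

\begin{proof}[Proof of the Boundary Theorem]
In cases a), b) and c) we have $\alpha(mZ)\leq3m$ for some $m$, so $\ah(Z)\leq3$. In case d), take the five lines of the star twice and the five lines through $O$ once. This gives $\alpha(5Z)\leq15$.

Conversely, let $\ah(Z)\leq3$ and assume that a) and b) fail. By the Main Theorem and Proposition \ref{prop:suff}, every set with $\ah(Z)<3$ satisfies a). So we are in situation (II) of Section \ref{sec:model}. Proposition \ref{prop:num} gives
$$4w-1\leq k-\kappa\leq3w,$$
hence $w=1$ or $w=0$.

\medskip
\textbf{Case 1. $w=1$.}
Equality holds in Proposition \ref{prop:num}\,c). Thus $P\equiv0$, $\kappa=1$, $k=4$ and $u=2$. Each of the five trees $G_i$ consists of a $(-3)$-curve with coefficient $a_i$ and of $j_i$ neighbours. By \eqref{eq:local}, the neighbours have coefficient $a_i/2$, and $a_i=2/(6-j_i)$. As $a_i\leq2/3$, we get $a_i\in\{\frac13,\frac25,\frac12,\frac23\}$. By \eqref{eq:volume} the $a_i$ add up to $2$. Up to order, they are therefore
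$$\left(\tfrac23,\tfrac13,\tfrac13,\tfrac13,\tfrac13\right),\qquad
\left(\tfrac12,\tfrac12,\tfrac13,\tfrac13,\tfrac13\right)\qquad\text{or}\qquad
\left(\tfrac25,\tfrac25,\tfrac25,\tfrac25,\tfrac25\right).$$

In the first case $3N_Y$ is integral and belongs to $|-3K|$, which is excluded.

In the second case, apply Lemma \ref{lem:pair} to two curves with coefficients $1/2$ and $1/3$. Since $N\cdot E_p=1$, the coefficients of the remaining lines through $p$ add up to $1/6$. This is impossible, as each of them is at least $1/4$.

In the third case $N_Y$ has multiplicity less than $1$ everywhere. So $X=Y$ and $|Z|=11$. The plane image of $N$ consists of five lines with coefficient $2/5$ and five lines with coefficient $1/5$. It has multiplicity exactly $1$ at each point of $Z$.

The first five lines meet each other only in $Z$, and no three of them are concurrent. So they define a $5$-star contained in $Z$. Each of them carries exactly four points of $Z$, so the eleventh point $O$ lies on none of them. It follows that the other five lines all pass through $O$, and each point of the star lies on exactly one of them. Each of these lines carries exactly three points of $Z$. Thus $Z$ is a centred $5$-star.

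\medskip
\textbf{Case 2. $w=0$.}
By Proposition \ref{prop:num} we have $k=\kappa$ and $a_0+a_1=1$. Lemma \ref{lem:pair} gives $\kappa=k=u=1$, together with a $(-1)$-curve $\sigma(E_p)$ joining the two $(-3)$-curves. Contract it, and let $\tau\colon X\to V$ be the resulting morphism. Then $K_V^2=0$, and \eqref{eq:crepant} holds for $\tau$.

The divisor $N_V$ is supported on a tree of $(-2)$-curves and is orthogonal to each of them. So this tree is an affine Dynkin diagram of type $\widetilde D$ or $\widetilde E$. Let $\Phi$ be the primitive integral positive multiple of $N_V$. Since $N_V$ has multiplicity $1$ at $\tau(E_p)$, we have $N_V=\Phi/\mu$ for the \emph{integer} $\mu=\mult_{\tau(E_p)}\Phi$. The table lists the sum $h$ of the coefficients of $\Phi$ and the multiplicities of $\Phi$ at the nodes of the tree.
$$\begin{array}{c|c|l}
\text{type}&h&\text{multiplicities at the nodes}\\\hline
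\widetilde D_n&2n-2&3,3,3,3,\text{ and }4\text{ at }n-4\text{ nodes}\\
\widetilde E_6&12&3,3,3,5,5,5\\
\widetilde E_7&18&3,3,5,5,6,7,7\\
\widetilde E_8&30&3,5,6,7,9,9,10,11
\end{array}$$
Let $\nu$ be the largest multiplicity of $\Phi$ at a point. It is attained at a node, and $\mu\leq\nu$.

We have $\Phi^2=\Phi\cdot K_V=K_V^2=0$, so $\Phi\equiv-mK_V$ for some $m$ by the Hodge Index Theorem. Intersecting with a $(-1)$-curve shows that $m$ is an integer. Since $P_V=-K_V-\Phi/\mu$ is nef, $0<m\leq\mu$. By \eqref{eq:crepant},
$$\tau^*\Phi-mK_{X/V}\geq mN\geq0,$$
so $\alpha(mZ)\leq3m$. As a) and b) fail, we get $4\leq m\leq\mu$.

We claim that $\tau$ contracts only curves $E_q$ with $q\in Z$. Otherwise it contracts a component of $N$ of positive degree, and then $h/\mu<N\cdot H\leq3$. Moreover $\nu>\mu$. Indeed, if $N_V$ had multiplicity at most $1$ everywhere, then by induction all curves contracted by $\tau$ would have coefficient $0$ in $N$. But by the table no integer $\mu\geq4$ satisfies $h/3<\mu<\nu$. This proves the claim.

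So $V$ is the blow up of nine points of $Z$, and $\Phi$ is the strict transform of a plane curve of degree $3m\geq h$. Thus
$$\max\{4,h/3\}\leq m\leq\mu\leq\nu,$$
and the table gives $m\in\{4,5,6,7,10,11\}$. At the other points of $Z$ the divisor $\Phi$ has multiplicity at least $\mu\geq m$. These points are nodes of the tree, because all coefficients of $N_V$ are less than $1$. By the table there are at most three of them; in type $\widetilde D_n$ we use that $m=4$ forces $n\leq7$.

It remains to find the pencil. Let $C\in|-K_V|$, and write $C=C'+C''$, where $C'$ collects the components contained in $\Phi$. Then $C''\cdot\Phi=0$, so $C''$ is disjoint from $\Phi$. Hence $C'$ is orthogonal to all components of $\Phi$, and so it is an integral multiple of $\Phi$. Since $\Phi\sim mC$ with $m>1$, we get $C'=0$. Therefore $\Phi$ and $mC$ span a pencil without base points on $V$. Its fibres are connected, because $\Phi$ is connected and has a reduced component. They have genus $1$ by adjunction. This is a Halphen pencil of index $m$, and c) holds.
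\end{proof}

\begin{example}
Let $T_1$ be a triangle, let $T_2$ be a general triangle inscribed in it, and let $L$ be a general line. Let $Z$ consist of the six vertices and the six points of $L\cap(T_1\cup T_2)$. The curve $3L+2T_1+T_2$ has degree $12$. It has multiplicity $5$ at the three points of $L\cap T_1$ and multiplicity $4$ at the other nine points of $Z$. On the blow up $V$ of these nine points it becomes a divisor $\Phi$ of type $\widetilde E_6$.

The argument in the last paragraph of the proof shows that $Z$ is of type c) with $m=4$. It also shows that every member of $|-jK_V|$ with $j\leq3$ misses $\Phi$. So $Z$ is not of type a) or b).
\end{example}

\section{Sizes of configurations and values of the constants}

We now derive the two corollaries.

\begin{proof}[Proof of Corollary A]
A reduced curve of degree $d$ satisfies $\sum_p\binom{\mult_p}2\leq\binom d2$. In particular it has at most $\binom d2$ singular points. By the genus formula, equality holds only for $d$ lines with no three concurrent. Part a) now follows from the Main Theorem and Proposition \ref{prop:suff}, since the families b), c) and d) have at most $12$, $11$ and $10$ points respectively.

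For part b) we use the Boundary Theorem. In its cases c) and d) we have $|Z|\leq12$. Otherwise there is a curve $D$ of degree $3m$ with multiplicity at least $m$ along $Z$, where $m=2$ or $m=3$. By Lemma \ref{lem:one} and our hypothesis, all components of $D$ have coefficient less than $m$.

If $m=2$, then $D$ is reduced. So $|Z|\leq15$, with equality only for a $6$-star. Conversely, a $6$-star satisfies the hypothesis.

If $m=3$, write $D=2A+B$ with $A+B$ reduced. Let $a=\deg A\leq4$ and $b=\deg B=9-2a$. Each point of $Z$ is singular on $A$, or lies in $A\cap B$, or has multiplicity at least $3$ on $B$. Hence
$$|Z|\leq\binom a2+ab+\left\lfloor\frac13\binom b2\right\rfloor\leq14.\qedhere$$
\end{proof}

For the second corollary we compute the constants in one family. The case $r=2$ is in \cite{HLL}, and related standard $\Bbbk$-configurations are treated in \cite{CFGS}.

\begin{proposition}\label{prop:family}
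Let $W$ consist of $r\geq2$ points on a line $M$ and a point $q\notin M$. Let $Z$ be the union of $W$ and $n\geq2r+3$ points on a line $L$ disjoint from $W$. Then $\ah(Z)=3-1/r$.
\end{proposition}
\begin{proof}
Clearly $\ah(Z)\leq1+\ah(W)=3-1/r$. Let $p_1,\dots,p_r$ be the points of $W$ on $M$, and let $L_i$ be the line through $q$ and $p_i$.

Let $D$ be an effective $\Q$-divisor with multiplicity at least $1$ along $Z$. Write $D=aL+B+D'$, where $B$ is supported on $M\cup\bigcup L_i$ and $D'$ contains none of the lines $L$, $M$, $L_i$. Put $d=\deg D'$. The linear function
$$\ell(\Gamma)=r\deg\Gamma-(r-1)\mult_q\Gamma-\sum_i\mult_{p_i}\Gamma$$
vanishes on $B$. Add the Bezout inequalities for $D'$ and the lines $L_i$, each with weight $(r-1)/r$, to the one for $D'$ and $M$, with weight $1/r$. This gives $\ell(D')\geq(1-1/r)d$. On the other hand, $\ell(B+D')\leq r(\deg D-a)-(2r-1)$. Hence
$$\deg D\geq a+2-\frac1r+\frac{r-1}{r^2}\,d.$$

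At least $n-r-1\geq r+2$ points of $Z\cap L$ lie off $M\cup\bigcup L_i$. By Bezout's Theorem, $d\geq(r+2)(1-a)$. Since $(r-1)(r+2)\geq r^2$, the last term above is at least $d/(r+2)\geq1-a$. So $\deg D\geq3-1/r$.
\end{proof}

\begin{proof}[Proof of Corollary B]
Fix a rational number $0<\varepsilon\leq1$. Let $Z$ be a set of $s\geq2$ points with $\ah(Z)\leq3-\varepsilon$. The effective cone of a smooth rational surface with big anticanonical class is finitely generated \cite[Theorem 2.1]{TVV}. As $X$ has Picard number at least $3$, the extremal rays of this cone are spanned by curves of negative square. Thus $\ah(Z)$ is rational, is attained by an effective $\Q$-divisor, and is determined by the classes of the negative curves.

\medskip
\textbf{Bounded $s$.}
Write $-K_X\equiv\varepsilon H+D$ with $D$ effective. Let $C$ be a negative curve of degree $d>0$, with coefficient $a$ in $D$. If $a>1$, then $d\leq2$. If $a\leq1$, then
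$$-2\leq(K_X+C)\cdot C\leq-\varepsilon d+(1-a)C^2\leq-\varepsilon d.$$
In both cases $d\leq2/\varepsilon$, and the multiplicities of $C$ are at most $d$. So for each $s$ there are finitely many possible sets of negative classes, and hence finitely many values of $\ah(Z)$.

\medskip
\textbf{Large $s$.}
Assume that $\ah(Z)>2$ and that $s$ is large in terms of $\varepsilon$. By Corollary A, the set $Z$ lies on a cubic. So there is an irreducible curve $C$ of degree $c\leq3$ which has $n\geq s/3-1$ points of $Z$ as smooth points.

Take an effective plane $\Q$-divisor $aC+D'$ of degree $\ah(Z)$ with multiplicity at least $1$ along $Z$, where $D'$ does not contain $C$. Bezout's Theorem gives $n(1-a)\leq c\deg D'\leq9$. For $W=Z\setminus C$ we obtain
$$\ah(W)\leq\deg D'\leq3-c-\varepsilon+\frac{27}n\leq3-c-\frac\varepsilon2.$$
Since $Z$ lies on no conic, it follows that $c=1$ and that $W$ is not collinear. By Theorem \ref{thm:DST}, the set $W$ consists of $r\leq2/\varepsilon$ collinear points and one more point. Proposition \ref{prop:family} then gives $\ah(Z)=3-1/r$.

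\medskip
Thus only finitely many constants lie in $[2,3-\varepsilon]$. The constants in $[1,2)$ are the numbers $2-1/r$ with $r\geq1$, by \cite[Proposition 3.3]{DST}. All numbers $3-1/r$ with $r\geq2$ occur by Proposition \ref{prop:family}. So the accumulation points are exactly $2$ and $3$.
\end{proof}

\begin{remark}
By Corollary B, the Waldschmidt constants in $[2,3)$ form an increasing sequence with limit $3$. By \cite{FGH} it begins with $2,\frac94,\frac{16}7,\frac73,\frac{12}5,\frac{17}7,\frac52$. The Main Theorem describes all the configurations which contribute to this sequence, but we have not computed all of its further terms.
\end{remark}

\begin{thebibliography}{9}

\bibitem{CFGS}
M.~V. Catalisano, G. Favacchio, E. Guardo, Y.-S. Shin,
\emph{The Waldschmidt constant of a standard $\Bbbk$-configuration in $\P^2$},
arXiv:2307.06014.

\bibitem{DST}
M. Dumnicki, T. Szemberg, H. Tutaj-Gasi\'nska,
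\emph{Symbolic powers of planar point configurations II},
J. Pure Appl. Algebra 220 (2016); arXiv:1504.05548.

\bibitem{FGH}
{\L}. Farnik, J. Gwo\'zdziewicz, B. Hejmej, M. Lampa-Baczy\'nska, G. Malara, J. Szpond,
\emph{Initial sequences and Waldschmidt constants of planar point configurations},
Internat. J. Algebra Comput. 27 (2017); arXiv:1607.01031.

\bibitem{HLL}
D.~T. Huynh, T.~N.~K. Linh, L.~N. Long,
\emph{Some line and conic arrangements and their Waldschmidt constants},
arXiv:2410.05029.

\bibitem{MH}
M. Mosakhani, H. Haghighi,
\emph{On the configurations of points in $\P^2$ with the Waldschmidt constant equal to two},
J. Pure Appl. Algebra 220 (2016).

\bibitem{Sak}
F. Sakai,
\emph{Anticanonical models of rational surfaces},
Math. Ann. 269 (1984), 389--410.

\bibitem{TVV}
D. Testa, A. V\'arilly-Alvarado, M. Velasco,
\emph{Big rational surfaces},
Math. Ann. 351 (2011), 95--107; arXiv:0901.1094 (whose numbering we follow).

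\end{thebibliography}

\end{document}
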